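\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GG}{\overleftarrow{G}}

\begin{document}

\title[Topo-isomorphic irregular Toeplitz subshifts]{A short construction of topo-isomorphic irregular Toeplitz subshifts for residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05, 37B10}

\keywords{Toeplitz subshift, topo-isomorphism, residually finite group, mean-equicontinuous, model set}


\begin{abstract}
G\'omez proved that every totally disconnected metric compactification of a countably infinite group $G$ is the maximal equicontinuous factor of an irregular Toeplitz subshift of $\{0,1\}^G$ which extends it topo-isomorphically. We give a short, self-contained proof. We first fix a compact set of positive Haar measure that avoids $G$, and then place a sparse sequence of clopen sets accumulating on it. Each fiber of the resulting subshift consists of one distinguished array and of arrays differing from it in a single coordinate. Existence and uniqueness of the invariant measure follow at once, whether or not $G$ is amenable.
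\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An action of an amenable group is mean-equicontinuous precisely when it is a topo-isomorphic extension of its maximal equicontinuous factor. This was shown in \cite{DoGl16} for minimal $\mathbb{Z}$-actions and in \cite{FuGrLe22} in general. The second property makes sense for any acting group.

\medskip

Toeplitz subshifts, introduced in \cite{JaKe69} and carried over to residually finite groups in \cite{CoPe08,Kr10}, are a natural source of examples. A regular Toeplitz subshift is a topo-isomorphic extension of its odometer, because almost every fiber is a single point. Downarowicz and Kasjan \cite[Example 5.1]{DoKa15} showed that an irregular Toeplitz $\mathbb{Z}$-subshift can also be such an extension, and G\'omez \cite{Go25} obtained examples for all countably infinite residually finite groups. His proof builds the array along nested fundamental domains, finds an invariant measure as a limit of periodic measures, and controls all invariant measures through a sequence of clopen partitions.

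\medskip

In this note we prove the theorem of G\'omez without these tools. The order of the choices is what makes the argument short. We begin with the set $K$ on which the coding will be discontinuous; inner regularity of Haar measure provides it. We then choose clopen sets $B_1,B_2,\dots$ approaching $K$, each one avoiding finitely many translates of the earlier ones, and write the symbol $1$ on the sets of even index. Those of odd index are kept free of the symbol $1$, and this yields an equivariant Borel section of the factor map, hence an invariant measure. The complement of the image of the section is a union of infinitely many disjoint translates of one set, so no invariant measure charges it.

\medskip

Several ingredients come from earlier work. The aim of having at most one symbol $1$ in the aperiodic part of each array is that of \cite{DoKa15}, and it also underlies \cite{Go25}. The outline in \cite{DoKa15} suggests, moreover, using a sparse family of clopen sets near the discontinuities, and identifying the odometer through one exceptional discontinuity point. Our condition (S3) below is a variant of the ``locally disjoint complements'' of Fuhrmann, Glasner, J\"ager and Oertel \cite[Section 4]{FuGlJaOe21}, who used it for model sets over abelian groups to obtain one-point differences within fibers and unique ergodicity. Coding by a subset of the odometer is the method of semicocycles \cite{Do05,FuKw20}, or of windows \cite{BaJaLe16}. For residually finite groups it is developed by Cortez, Drewlo, G\'omez and J\"ager \cite{CoDrGoJa25}, who apply it, for amenable groups, to construct irregular Toeplitz subshifts with $k\geq2$ ergodic measures; see also \cite{Dr26}. Propositions \ref{prop:factor} and \ref{prop:density} are instances of this general theory. We prove them directly, so that Theorem \ref{theo:main} relies only on textbook facts about compact groups.

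\begin{theorem}\label{theo:main}
Let $\GG$ be a totally disconnected metric compactification of a countably infinite residually finite group $G$. There is an irregular Toeplitz array $\eta\in\{0,1\}^G$ such that $\overline{O_\sigma(\eta)}$ has $\GG$ as its maximal equicontinuous factor, carries exactly one invariant probability measure, and is a topo-isomorphic extension of $\GG$.
\end{theorem}

The proof also shows that all fibers are countable and that the periodic part of $\eta$ can be given arbitrarily small density. As in \cite{Go25}, the amenable case has the following consequence.

\begin{corollary}\label{coro:main}
If, in addition, $G$ is amenable, then $\GG$ is the maximal equicontinuous factor of a mean-equicontinuous irregular Toeplitz subshift.
\end{corollary}

Section \ref{sec:prelim} fixes the terminology. In Section \ref{sec:sparse} we state three conditions on a pair of open subsets of $\GG$ and describe the fibers of the Toeplitz subshift that such a pair defines. In Section \ref{sec:irregular} we construct a pair whose subshift is irregular. Section \ref{sec:topo} completes the proof of Theorem \ref{theo:main}.

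\section{Preliminaries}\label{sec:prelim}

\subsection{Topological dynamical systems}
Throughout, $G$ is a countably infinite group with identity $1_G$. A \emph{system} is an action of $G$ by homeomorphisms on a compact metric space, and an \emph{invariant measure} is an invariant Borel probability measure. A \emph{factor map} is a continuous equivariant surjection. A system is \emph{equicontinuous} if it admits a compatible invariant metric. A factor map $\pi\colon X\to Y$ with $Y$ equicontinuous exhibits $Y$ as the \emph{maximal equicontinuous factor} of $X$ if every factor map from $X$ to an equicontinuous system is the composition of $\pi$ with a factor map.

We call $X$ a \emph{topo-isomorphic extension} of $Y$ if there is a factor map $\pi\colon X\to Y$ with the following property: for each invariant measure $\mu$ of $X$, the map $\pi$ restricts to a bimeasurable bijection between invariant Borel sets of full measure for $\mu$ and for the pushforward $\pi(\mu)$. For a non-amenable group this could hold vacuously, which is why Theorem \ref{theo:main} asserts that an invariant measure exists.

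\subsection{Compactifications of residually finite groups}
A \emph{totally disconnected metric compactification} of $G$ is a totally disconnected compact metrizable group $\GG$ containing $G$ as a dense subgroup. One exists exactly when $G$ is residually finite. We fix such a group and let $G$ act on it by left multiplication. This system is minimal and equicontinuous. Since $G$ is dense, its only invariant measure is the Haar probability measure $\nu$.

We use two standard facts. First, the open subgroups of $\GG$, which have finite index, form a neighborhood base at $1_G$; in particular the clopen sets form a base of the topology. Second, $\nu$ is inner regular, is positive on non-empty open sets, and has no atoms because $\GG$ is infinite.

\subsection{Toeplitz subshifts and regularity}
The shift on $\{0,1\}^G$ is given by $\sigma^gx(t)=x(g^{-1}t)$, and $O_\sigma(x)$ is the orbit of $x$. An array $\eta\in\{0,1\}^G$ is \emph{Toeplitz} if for each $g\in G$ there is a finite index subgroup $\Gamma\leq G$ such that $\eta$ is constant on $\Gamma g$. Then $\overline{O_\sigma(\eta)}$ is called a \emph{Toeplitz subshift}.

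For a finite index subgroup $\Gamma$, let $d(\eta,\Gamma)$ be the proportion of the cosets $\Gamma g$ on which $\eta$ is constant. The array $\eta$ is \emph{regular} if $d(\eta,\Gamma_n)\to1$ along a period structure $(\Gamma_n)$ of $\eta$, and \emph{irregular} otherwise \cite{CeCoGo24,Go25}. A period structure is a particular sequence of finite index subgroups. We will not need its definition, as we shall bound $d(\eta,\Gamma)$ away from $1$ for all $\Gamma$ at once.

\section{Toeplitz subshifts defined by sparse pairs}\label{sec:sparse}

Let $K\subseteq\GG$ be compact. Two disjoint open sets $W_0,W_1\subseteq\GG$ form a \emph{sparse pair with boundary $K$} if:
\begin{enumerate}[(S1)]
\item $K\cap G=\emptyset$, and $K$ has exactly one isolated point $p$.
\item $\partial W_0=\partial W_1=K$.
\item For every $t\in G\setminus\{1_G\}$ there is a neighborhood $U$ of $K$ such that no $y\in\GG$ has both $y$ and $yt$ in $U\cap(W_0\cup W_1)$.
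\end{enumerate}
Given such a pair and $h\in\GG$, define $s_h\in\{0,1\}^G$ by
\[
s_h(t)=\mathbf{1}_{W_1}(h^{-1}t),\qquad t\in G.
\]
Note that $\sigma^gs_h=s_{gh}$ for $g\in G$. We set
\[
\eta=s_{1_G}=\mathbf{1}_{W_1}|_G,\qquad X=\overline{O_\sigma(\eta)}=\overline{\{s_g:g\in G\}}.
\]
If $t\in G\cap hK$, then $s_h(t)=0$, because the open set $W_1$ misses its boundary. In this case $s_{h,t}$ denotes the array obtained from $s_h$ by changing the symbol at $t$ to $1$. Finally, let $X_h\subseteq X$ be the set of limits of convergent sequences $(s_{g_i})$ with $g_i\in G$ and $g_i\to h$.

\begin{lemma}\label{lem:fibers}
For every $h\in\GG$ we have $X_h=\{s_h\}\cup\{s_{h,t}:t\in G\cap hK\}$.
\end{lemma}

\begin{proof}
Let $(g_i)$ be a sequence in $G$ converging to $h$. We make two observations.

(a) \emph{If $u\in G\setminus hK$, then $s_{g_i}(u)=s_h(u)$ for large $i$.} Indeed, $\mathbf{1}_{W_1}$ is continuous at $h^{-1}u$ by (S2).

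(b) \emph{Let $t\in G\cap hK$ and $\alpha\in\{0,1\}$, and suppose that $g_i^{-1}t\in W_\alpha$ for large $i$. Then $s_{g_i}$ converges to $s_h$ if $\alpha=0$, and to $s_{h,t}$ if $\alpha=1$.} Indeed, $s_{g_i}(t)=\alpha$ for large $i$, and (a) handles the coordinates outside $hK$. Let $u\in G\cap hK$ with $u\neq t$. The points $g_i^{-1}t$ and $(g_i^{-1}t)(t^{-1}u)=g_i^{-1}u$ both converge to points of $K$. By (S3), applied to $t^{-1}u$, we get $g_i^{-1}u\notin W_1$ for large $i$, that is, $s_{g_i}(u)=0=s_h(u)$.

Suppose that $s_{g_i}\to x\neq s_h$. By (a), $x(t)=1$ for some $t\in G\cap hK$. Then $g_i^{-1}t\in W_1$ for large $i$, and (b) gives $x=s_{h,t}$. This proves one inclusion.

For the other, if $G\cap hK$ is empty, then $s_h\in X_h$ by (a). Otherwise, take any $t\in G\cap hK$ and $\alpha\in\{0,1\}$. By (S2) and the density of $G$, there are $y_i\in G\cap W_\alpha$ with $y_i\to h^{-1}t$. The elements $g_i=ty_i^{-1}$ converge to $h$ and satisfy $g_i^{-1}t\in W_\alpha$. So (b) shows that both $s_h$ and $s_{h,t}$ belong to $X_h$.
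\end{proof}

\begin{proposition}\label{prop:factor}
The array $\eta$ is Toeplitz, and there is a factor map $\pi\colon X\to\GG$ with $\pi^{-1}\{h\}=X_h$ for all $h$. The subshift $X$ is minimal, and $\pi$ exhibits $\GG$ as its maximal equicontinuous factor.
\end{proposition}

\begin{proof}
Let $g\in G$. Since $g\notin K=\partial W_1$, the function $\mathbf{1}_{W_1}$ is constant on $Vg$ for some open subgroup $V$ of $\GG$. Thus $\eta$ is constant on $(V\cap G)g$, and $\eta$ is Toeplitz.

We claim that an array $x\in X_h$ determines $h$. By Lemma \ref{lem:fibers}, the set $S=\{t\in G:x(t)=1\}$ satisfies $G\cap hW_1\subseteq S\subseteq h\overline{W_1}$, so its closure in $\GG$ is $\overline{S}=h\overline{W_1}$. The boundary of $\overline{W_1}$ is contained in $\partial W_1=K$. It is all of $K$, since each point of $K$ lies in $\overline{W_1}$ and is a limit of points of $W_0$, which misses $\overline{W_1}$. Hence $\partial\overline{S}=hK$, and the only isolated point of this set is $hp$. The claim follows.

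The closure of $\{(s_g,g):g\in G\}$ in $X\times\GG$ is $\{(x,h):x\in X_h\}$. It is compact and invariant, and it projects onto both $X$ and $\GG$. By the claim it is the graph of a map $\pi$. This map is equivariant and onto, and it is continuous because its graph is compact.

As $G\cap K=\emptyset$, Lemma \ref{lem:fibers} gives $\pi^{-1}\{1_G\}=\{\eta\}$. Given $h\in\GG$, choose $g_i\in G$ with $g_i\to h^{-1}$. For each $x\in X_h$, all limit points of $(\sigma^{g_i}x)$ lie over $1_G$, so $\sigma^{g_i}x\to\eta$. In particular, $X$ is minimal. Now let $f$ be a factor map from $X$ to a system with an invariant metric $\rho$. For $x,x'\in X_h$,
\[
\rho(f(x),f(x'))=\rho(f(\sigma^{g_i}x),f(\sigma^{g_i}x'))\longrightarrow0.
\]
So $f$ is constant on the fibers of the quotient map $\pi$, and therefore factors through it.
\end{proof}

\begin{corollary}\label{coro:section}
The map $s\colon h\mapsto s_h$ is an equivariant Borel map from $\GG$ to $X$ with $\pi\circ s=\mathrm{id}$. In particular, $s(\nu)$ is an invariant measure of $X$.
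\end{corollary}

\begin{proof}
Each coordinate of $s$ is the indicator function of an open set, and $s_h\in X_h$ by Lemma \ref{lem:fibers}.
\end{proof}

\section{Irregular Toeplitz subshifts}\label{sec:irregular}

To make $\eta$ irregular, it suffices that $K$ have positive measure.

\begin{proposition}\label{prop:density}
Let $\eta$ be defined by a sparse pair with boundary $K$. Then $d(\eta,\Gamma)\leq1-\nu(K)$ for every finite index subgroup $\Gamma$ of $G$.
\end{proposition}

\begin{proof}
The closure $V$ of $\Gamma$ in $\GG$ is a closed subgroup of finite index, so it is open. If a coset $Vg$, with $g\in G$, meets $K$, then it meets both $W_0$ and $W_1$ by (S2). So does its dense subset $\Gamma g$, and $\eta$ is not constant on $\Gamma g$. The cosets of $V$ that meet $K$ make up a proportion at least $\nu(K)$ of all cosets of $V$. Each coset of $V$ contains the same number $[V\cap G:\Gamma]$ of cosets $\Gamma g$, and the bound follows.
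\end{proof}

\subsection{Construction of a sparse pair}

\begin{proposition}\label{prop:construction}
For every $\varepsilon\in(0,1)$ there is a sparse pair whose boundary $K$ satisfies $\nu(K)>1-\varepsilon$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the boundary.} The countable set $G$ is $\nu$-null, so there is a compact set $L\subseteq\GG\setminus G$ with $\nu(L)>1-\varepsilon$. Replace $L$ by the support of $\nu|_L$. This keeps its measure, and now $L$ has no isolated points, as $\nu$ has no atoms. The open set $\GG\setminus L$ is non-empty, so it has positive measure and contains a point $p\notin G$. Then $K=L\cup\{p\}$ satisfies (S1).

\medskip

\textbf{Step 2: the clopen sets.} Fix a metric on $\GG$, and finite symmetric sets $F_1\subseteq F_2\subseteq\cdots$ containing $1_G$ whose union is $G$. Let $(k_n)_{n\geq1}$ be a sequence in $K$ in which each point of some countable dense subset of $K$ occurs at infinitely many even and infinitely many odd indices. We choose non-empty clopen sets $B_1,B_2,\ldots\subseteq\GG$ such that:
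\begin{enumerate}[(B1)]
\item $B_n$ lies in the open ball of radius $1/n$ about $k_n$.
\item The sets $B_nt$, for $t\in F_n$, are pairwise disjoint and miss $K$.
\item $B_n\cap B_jF_j=\emptyset$ for all $j<n$.
\end{enumerate}
Suppose that $B_j$ has been chosen for all $j<n$. The set $\bigcup_{j<n}B_jF_j$ is closed and misses $K$. Removing it from the ball in (B1) therefore leaves an open neighborhood $O$ of $k_n$. Pick $a\in O\cap G$. The finitely many points $at$, $t\in F_n$, are distinct, and they lie outside $K$ because they lie in $G$. Hence any sufficiently small clopen neighborhood $B_n\subseteq O$ of $a$ satisfies (B1)--(B3).

\medskip

\textbf{Step 3: the pair.} Put
\[
W_0=\bigcup_{n\text{ odd}}B_n,\qquad W_1=\bigcup_{n\text{ even}}B_n.
\]
Since $1_G\in F_n$ for all $n$, these open sets are disjoint and miss $K$. By (B1) and the choice of $(k_n)$, each point of $K$ lies in the closure of both. By (B1) again, a point outside $K$ has a neighborhood meeting only finitely many of the clopen sets $B_n$, so it lies in neither boundary. This proves (S2).

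For (S3), let $t\in F_N\setminus\{1_G\}$ and take $U=\GG\setminus(B_1\cup\dots\cup B_N)$. Suppose that $y\in B_n$ and $yt\in B_m$ with $n,m>N$. If $n=m$, this contradicts (B2). If $n<m$, then $yt\in B_m\cap B_nF_n$, and if $n>m$, then $y\in B_n\cap B_mF_m$. Both contradict (B3).
\end{proof}

\section{The topo-isomorphism}\label{sec:topo}

We keep the notation of Section \ref{sec:sparse}. What remains is the usual argument that a wandering set is null.

\begin{proposition}\label{prop:topo}
For any sparse pair, $s(\nu)$ is the only invariant measure of $X$, and $\pi$ makes $X$ a topo-isomorphic extension of $\GG$.
\end{proposition}

\begin{proof}
For $t\in G$, consider the Borel set
\[
E_t=\{x\in X:x(t)\neq s_{\pi(x)}(t)\}.
\]
By Lemma \ref{lem:fibers}, these sets are pairwise disjoint. Since $\pi$ and $s$ are equivariant, $\sigma^gE_t=E_{gt}$. An invariant measure $\mu$ thus gives the same mass to infinitely many disjoint sets, and so $\mu(E_t)=0$ for every $t$. Hence the invariant Borel set
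\[
X'=X\setminus\bigcup_{t\in G}E_t=\{x\in X:x=s_{\pi(x)}\}
\]
has full measure for $\mu$. By Corollary \ref{coro:section}, $\pi|_{X'}\colon X'\to\GG$ is a bijection with Borel inverse $s$, so the extension is topo-isomorphic. Finally, $\pi(\mu)$ is invariant and therefore equals $\nu$, whence $\mu=s(\pi(\mu))=s(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Fix $\varepsilon\in(0,1)$, take the sparse pair of Proposition \ref{prop:construction}, and let $\eta=\mathbf{1}_{W_1}|_G$. By Proposition \ref{prop:factor}, $\eta$ is a Toeplitz array and $\GG$ is the maximal equicontinuous factor of $\overline{O_\sigma(\eta)}$. By Proposition \ref{prop:density}, $d(\eta,\Gamma)<\varepsilon$ for every finite index subgroup $\Gamma$, so $\eta$ is irregular. Corollary \ref{coro:section} and Proposition \ref{prop:topo} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
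By \cite[Theorem 1.1]{FuGrLe22}, an action of a countable amenable group on a compact metric space is mean-equicontinuous if and only if it is a topo-isomorphic extension of its maximal equicontinuous factor. Apply this to the subshift of Theorem \ref{theo:main}.
\end{proof}

\end{document}
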